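\documentclass[a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Odd}{\mathcal{O}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\title{Isomorphisms, factors and joinings of deterministic $[T,T^{-1}]$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A deterministic $[T,T^{-1}]$ system is a skew product over an irrational rotation that applies $T$ above one half of the circle and $T^{-1}$ above the other. Carrasco-Vargas decided when two ergodic systems of this kind are isomorphic, and described the isomorphisms when the angle has bounded type or the fiber is not rigid.

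We remove these hypotheses. We decide when one system is isomorphic to, or a factor of, another without assuming ergodicity. For ergodic fibers and all angles, we describe all isomorphisms, all factor maps and all ergodic joinings. For almost every angle, every rigid aperiodic fiber gives isomorphisms of a new kind. We also answer the question of Carrasco-Vargas about the associated coboundary equation.

Finally, we extend the isomorphism criterion to step functions with rational discontinuities, and show that it fails for general ergodic step functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $R_\alpha$ be an irrational rotation of $\T=\R/\Z$, and let $m$ be Haar measure. A function $\varphi\colon\T\to\Z$ and an invertible measure-preserving system $(X,\mu,T)$ define the Rokhlin cocycle extension
\[
R_\alpha\rtimes_\varphi T\colon(\theta,x)\mapsto(\theta+\alpha,T^{\varphi(\theta)}x)
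\]
on $(\T\times X,m\times\mu)$. The choice $\tau=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$ gives the deterministic counterpart of the $[T,T^{-1}]$ system studied by Kalikow \cite{Ka}.

Let $(Y,\nu,S)$ be a second system. For ergodic nonatomic $S$ and $T$, Carrasco-Vargas proved that $R_\alpha\rtimes_\tau S$ and $R_\beta\rtimes_\tau T$ are isomorphic exactly when $\beta=\pm\alpha$ and $S$ is isomorphic to $T^{\pm1}$ \cite[Theorem 8.1]{CV}. Here and below, angles are compared modulo $1$. If moreover $\alpha$ has bounded type or $S$ is not rigid, then by \cite[Theorem 8.2]{CV} every isomorphism from $R_\alpha\rtimes_\tau S$ to $R_\alpha\rtimes_\tau T$ has the form
\begin{equation}\label{eq:old}
(\theta,y)\mapsto(\theta+c,T^{f(\theta)}\upsilon y),\qquad \upsilon S=T^\ell\upsilon,\qquad \tau(\cdot+c)-\ell\tau=f\circ R_\alpha-f,
\end{equation}
with $\ell=\pm1$ and $f\colon\T\to\Z$ measurable. The problem of describing all isomorphisms, attributed there to Lema\'nczyk, was left open in the remaining cases. So was the problem of deciding when the last equation in \eqref{eq:old} is solvable \cite[Question 8.3]{CV}.

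Our first result drops the assumptions of ergodicity and nonatomicity, and covers factors as well. A \emph{flip} of $S$ is a transformation equal to $S^{-1}$ on some $S$-invariant set and to $S$ elsewhere. The only flips of an ergodic $S$ are $S^{\pm1}$.

\begin{maintheorem}\label{thm:A}
Let $\alpha,\beta$ be irrational, and let $S,T$ be invertible measure-preserving transformations with $T^2\ne\id$. Then $R_\beta\rtimes_\tau T$ is isomorphic to (resp.\ a factor of) $R_\alpha\rtimes_\tau S$ if and only if $\beta=\pm\alpha$ and $T$ is isomorphic to (resp.\ a factor of) a flip of $S$.
\end{maintheorem}

When $T^2=\id$ the skew product is a direct product. Remark \ref{rem:involution} settles the isomorphism problem in that case too.

To describe the maps themselves, write $\alpha=[0;a_1,a_2,\dots]$, with convergents $p_n/q_n$. Put $\delta_n=q_n\alpha-p_n$ and $\Odd=\{n: q_n\text{ is odd}\}$. Following Guenais and Parreau \cite{GP}, consider the group
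\[
H=\Big\{c=\sum_{n\ge0}b_n\delta_n \bmod 1:\ b_n\in\Z,\ \sum_{n\ge0}\frac{|b_n|}{a_{n+1}}<\infty\Big\}.
\]
An element $c\in H$ determines all but finitely many of its digits $b_n$, and $1/2\notin H$. Writing $\|\cdot\|$ for the distance to $\Z$, we define
\begin{align*}
\Sigma_c&=\Big\{s\in\T:\sum_{n\in\Odd}\|2b_ns\|^2<\infty\Big\}\qquad(c\in H),\\
H_T&=\{c\in H:\text{the maximal spectral type of $T$ is carried by }\Sigma_c\},\\
H_0&=\{c\in H: b_n=0\text{ for all but finitely many }n\in\Odd\}.
\end{align*}
We will see that the functions whose spectral measure is carried by $\Sigma_c$ form the $L^2$ space of a factor $T_c$ of $T$. Thus $c\in H_T$ means that $T_c=T$. In Proposition \ref{prop:W} we construct an automorphism of $R_\alpha\rtimes_\tau T_c$ of the form
\[
W_c(\theta,x)=(\theta+c,W_{c,\theta}\,x),
\]
where each $W_{c,\theta}$ is a limit of powers of $T_c$.

\begin{maintheorem}\label{thm:B}
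Let $\alpha$ be irrational, and let $S,T$ be ergodic with $T^2\neq\id$. The factor maps from $R_\alpha\rtimes_\tau S$ to $R_\alpha\rtimes_\tau T$ are exactly the maps
\[
(\theta,y)\mapsto W_c\big(\theta+\tfrac{1-\ell}{4},\upsilon y\big),
\]
where $\ell=\pm1$, $c\in H_T$, and $\upsilon$ is a factor map from $S$ to $T^\ell$. The triple $(\ell,c,\upsilon)$ is unique, and the map is an isomorphism if and only if $\upsilon$ is.
\end{maintheorem}

The next result answers \cite[Question 8.3]{CV} and gives the exact range of validity of \eqref{eq:old}.

\begin{maintheorem}\label{thm:C}
Let $\alpha$ be irrational.
\begin{enumerate}
\item For $\ell=\pm1$, the function $\tau(\cdot+c)-\ell\tau$ is a coboundary if and only if $c\in H_0+\frac{1-\ell}4$.
\item Let $T$ be ergodic and nonatomic. If $T$ is not rigid or $\sup_{n\in\Odd}a_{n+1}<\infty$, then every isomorphism from a system $R_\alpha\rtimes_\tau S$ to $R_\alpha\rtimes_\tau T$ has the form \eqref{eq:old}. Otherwise $R_\alpha\rtimes_\tau T$ has an automorphism which is not of this form.
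\end{enumerate}
\end{maintheorem}

Almost every $\alpha$ satisfies $\sup_{n\in\Odd}a_{n+1}=\infty$. Indeed, one of any two consecutive denominators is odd, and almost every $\alpha$ has arbitrarily large pairs of consecutive partial quotients.

Behind these results is a classification of joinings.

\begin{maintheorem}\label{thm:D}
Let $\alpha,\beta$ be irrational, and let $S,T$ be ergodic.
\begin{enumerate}
\item If $\beta\ne\pm\alpha$, every joining of $R_\alpha\rtimes_\tau S$ and $R_\beta\rtimes_\tau T$ is relatively independent over the Kronecker factors.
\end{enumerate}
If $\beta=\alpha$, every ergodic joining lies over some $c\in\T$, in the sense that the two circle coordinates satisfy $\theta'=\theta+c$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $c\notin H\cup(H+1/2)$, every joining over $c$ is relatively independent over the Kronecker factors.
\item If $c\in H$, the joinings over $c$ are in affine bijection with the joinings $\kappa$ of $S_c$ and $T_c$. The joining given by $\kappa$ is the relatively independent extension of the image of $m\times\kappa$ under $(\theta,y,x)\mapsto((\theta,y),W_c(\theta,x))$.
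\end{enumerate}
\end{maintheorem}

The cases $\beta=-\alpha$ and $c\in H+1/2$ reduce to these by the symmetries in Proposition \ref{prop:easy}.

We finally ask how much depends on the particular function $\tau$. In this paper a \emph{step function} is integer-valued, has mean zero, and is not almost everywhere zero. It is \emph{rational} if its discontinuities are rational. It is \emph{primitive} if its values generate $\Z$ and it has no nonzero period in $\T$. It is \emph{ergodic} if the map $(\theta,k)\mapsto(\theta+\alpha,k+\varphi(\theta))$ is ergodic on $\T\times\Z$.

\begin{maintheorem}\label{thm:E}
Let $\alpha,\beta$ be irrational.
\begin{enumerate}
\item Let $\varphi,\varphi'$ be primitive rational step functions, and let $S,T$ be ergodic with $\mu$ nonatomic. Then $R_\beta\rtimes_{\varphi'}T$ is isomorphic to (resp.\ a factor of) $R_\alpha\rtimes_\varphi S$ if and only if there are $\varepsilon,\ell\in\{-1,1\}$ and $c\in\T$ such that $\beta=\varepsilon\alpha$, $\varphi'(\varepsilon\theta+c)=\ell\varphi(\theta)$ almost everywhere, and $T^\ell$ is isomorphic to (resp.\ a factor of) $S$.
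\item Suppose that $\sup_{n\in\Odd}a_{n+1}=\infty$. For every irrational $s$ there is a primitive ergodic step function $\varphi$ with four discontinuities such that $R_\alpha\rtimes_\varphi R_s$ is isomorphic to $R_\alpha\rtimes_\varphi R_{s+1/2}$.
\end{enumerate}
\end{maintheorem}

Since $R_{s+1/2}$ is not isomorphic to $R_s^{\pm1}$, rationality in (1) cannot be replaced by ergodicity, even when $\varphi=\varphi'$ and $\alpha=\beta$.

Let us compare with other earlier work. Lema\'nczyk, Mentzen and Nakada \cite{LMN} described the ergodic self-joinings of Rokhlin extensions under a regularity assumption on the cocycles $(\varphi,\varphi(\cdot+c))$. Zhang \cite{Zh} computed the essential values of $(\tau,\tau(\cdot+c))$ for $\alpha$ of bounded type, and for general $\alpha$ under a separation condition satisfied by almost every $c$. Partial results on when $\tau(\cdot+c)-\tau$ and related functions are coboundaries appear in \cite{CM,CL}. Guenais and Parreau \cite{GP}, continuing work of Veech \cite{Ve}, solved the circle-valued cohomological equation for step functions when no proper subfamily of the jumps has integer sum. This hypothesis fails for every multiple of $\tau(\cdot+c)-\tau$.

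We borrow several ideas. Passing to the limit along the denominators $q_n$ is the method of \cite{AK,CV}. Obtaining essential values from separated groups of discontinuities is done in \cite{Zh,CP}. The approximation of transfer functions through the digits of $c$ follows \cite{Ve,GP}. A Borel--Cantelli argument for essential values is used in \cite{FL}. What lets us avoid any regularity assumption is to regard a joining as a family of operators with the strong topology. One of the two fiber transformations then acts by isometries, so its ergodic sums need not be bounded.

\begin{remark}
We have $H_0=\Z\alpha$ if $a_{n+1}$ is bounded over $n\notin\Odd$, and $H_0$ is uncountable otherwise. For $\alpha=[0;1,2,4,6,\dots]$ all denominators are odd, so $H_0=\Z\alpha$. Hence the last remark of \cite{Zh}, quoted after \cite[Question 8.3]{CV}, that unbounded type always gives uncountably many coboundaries, is not valid for integer-valued transfer functions.
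\end{remark}

\subsection{Manuscript organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:cocycles} proves invariance properties of maps that are equivariant for a step cocycle, and Section \ref{sec:easy} turns joinings into such maps. Section \ref{sec:equation} solves the cohomological equation for $\tau(\cdot+c)-\tau$. Theorem \ref{thm:D} is proved in Sections \ref{sec:same} and \ref{sec:different}, Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} in Section \ref{sec:proofs}, and Theorem \ref{thm:E} in Section \ref{sec:other}.

\section{Preliminaries}\label{sec:prelim}
All probability spaces are standard Borel, and identities between measurable maps hold almost everywhere. Passing to isomorphic copies, we assume that $S$ and $T$ are homeomorphisms of compact metric spaces. We write $e(t)=e^{2\pi it}$ and $\partial f=f\circ R_\alpha-f$. The spectral measure of a vector $f$ for a unitary operator $V$ is the measure $\sigma_f$ on $\T$ with $\langle V^kf,f\rangle=\int e(ks)\,d\sigma_f(s)$.

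If $F$ is a measurable map from a compact metrizable abelian group to a separable metric space $(P,d)$, then $d(F(\cdot+h),F)\to0$ in measure as $h\to0$, by Lusin's theorem. If $F$ is invariant under an ergodic rotation, it is constant.

We use the following standard facts on continued fractions. Consecutive denominators are coprime, and
\begin{gather}
\frac1{2q_{n+1}}<|\delta_n|<\frac1{q_{n+1}},\qquad \|k\alpha\|>\frac1{2q_n}\quad\text{for }0<|k|<q_n,\label{eq:cf}\\
a_{n+1}\le\frac{q_{n+1}}{q_n}\le 2a_{n+1},\qquad \sum_{j\le n}q_j\le4q_n,\qquad\sum_{j\ge n}\frac1{q_j}\le\frac4{q_n}.\label{eq:lac}
\end{gather}

Let $\varphi_N$, $N\in\Z$, be the ergodic sums of a step function $\varphi$ over $R_\alpha$. The Denjoy--Koksma inequality states that $|\varphi_{q_n}|\le\Var\varphi$. The cocycle identity gives
\begin{equation}\label{eq:swap}
\varphi_N(\theta+k\alpha)-\varphi_N(\theta)=\varphi_k(\theta+N\alpha)-\varphi_k(\theta).
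\end{equation}
If $\varphi$ has at most $L$ discontinuities, then $\varphi_N$ has at most $L|N|$. Together with \eqref{eq:swap}, this gives
\begin{equation}\label{eq:shift}
m\{\varphi_N(\cdot+k\alpha+r)\ne\varphi_N\}\le L\big(|k|\,\|N\alpha\|+|N|\,|r|\big)\qquad(k\in\Z,\ r\in\R).
\end{equation}
Accordingly, we measure the size of $c\in\T$ at scale $n$ by
\[
|c|_n=\min\{|k|/q_n+q_n|r|:\ k\in\Z,\ r\in\R,\ c=k\alpha+r \bmod 1\}.
\]

\begin{proposition}\label{prop:torsion}
If $k\alpha+r\in\frac1M\Z$ and $|k|/q_n+q_n|r|<1/(2M)$, then $k=0$ and $r=0$.
\end{proposition}
\begin{proof}
We have $|Mk|<q_n$ and $\|Mk\alpha\|\le M|r|<1/(2q_n)$, so $k=0$ by \eqref{eq:cf}. Then $r\in\frac1M\Z$ and $|r|<1/M$.
\end{proof}

Given a convergent expansion $c=\sum b_n\delta_n \bmod 1$ with $b_n\in\Z$, we put
\[
k_n=\sum_{j<n}b_jq_j,\qquad r_n=\sum_{j\ge n}b_j\delta_j,\qquad \rho_n=|k_n|/q_n+q_n|r_n|.
\]
Thus $c=k_n\alpha+r_n \bmod 1$ and $|c|_n\le\rho_n$.

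\begin{proposition}\label{prop:digits}\leavevmode
\begin{enumerate}
\item If $\sum|b_n|/a_{n+1}<\infty$, then $\sum\rho_n<\infty$.
\item If $|c|_n\to0$, then $c$ has an expansion with $\rho_n\to0$. Any two such expansions agree from some index on.
\item $H$ is a Borel subgroup of $\T$, and $1/2\notin H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) follows from \eqref{eq:lac} and the bound
\[
\rho_n\le\sum_{j<n}\frac{|b_j|}{a_{j+1}}\frac{q_{j+1}}{q_n}+\sum_{j\ge n}\frac{|b_j|}{a_{j+1}}\frac{q_n}{q_j}.
\]

For (2), let $(k'_n,r'_n)$ realize $|c|_n$. Put $k=k'_{n+1}-k'_n$, and let $p$ be the integer with $k\alpha-p=r'_n-r'_{n+1}$. The integer $kp_n-pq_n=q_n(k\alpha-p)-k\delta_n$ has absolute value at most $|c|_n+|c|_{n+1}$, so it vanishes from some index $n_0\ge1$ on. For these $n$ we get $(k,p)=b_n(q_n,p_n)$ with $b_n\in\Z$, and $r'_n-r'_{n+1}=b_n\delta_n$. Take $b_0=k'_{n_0}$ and $b_j=0$ for $0<j<n_0$. This is an expansion of $c$ with $\rho_n=|c|_n$ for $n\ge n_0$. By Proposition \ref{prop:torsion}, two expansions with $\rho_n\to0$ have the same $k_n$ for large $n$.

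For (3), Proposition \ref{prop:torsion} gives $|1/2|_n\ge1/4$, so $1/2\notin H$ by (1). The group $H$ is Borel because it is a countable-to-one Borel image of a Borel set of sequences.
\end{proof}

\section{Cocycles over irrational rotations}\label{sec:cocycles}
Let $\ba=(\alpha,\beta)$, let $K$ be the closure of $\Z\ba$ in $\T^2$, and let $\Omega$ be a coset of $K$ with its Haar measure $m_\Omega$. Translation by $\ba$ is uniquely ergodic on $\Omega$. Both coordinate projections map each connected component of $\Omega$ onto $\T$, and send its normalized measure to $m$.

Fix $v=(1,w)\in\R^2$ with $tv\in K$ for all real $t$, taking $w=0$ if $K=\T^2$. If $K\ne\T^2$, then $w\neq0$, the group $K=\Z\ba+\R v$ is a finite union of circles, and both projections are finite-to-one.

Two step functions $\varphi,\varphi'$ define the cocycle $\omega(z)=(\varphi(z_1),\varphi'(z_2))$ on $\Omega$, with ergodic sums $\omega_N$. Let $\Z^2$ act by homeomorphisms on a separable metric space $(P,d)$, and assume that \emph{$(0,1)$ acts by an isometry}. An \emph{equivariant map} is a measurable $F\colon\Omega\to P$ such that
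\[
F(z+\ba)=\omega(z)\cdot F(z).
\]
The stabilizer of $F(z)$ is unchanged by $z\mapsto z+\ba$, so it is almost everywhere equal to a fixed subgroup $\Lambda$ of $\Z^2$. We fix $F$ and look for elements of $\Lambda$. The first criterion is the classical one for essential values.

\begin{proposition}\label{prop:return}
If $N_k\ba\to0$ and $m_\Omega\{\omega_{N_k}=g\}\not\to0$, then $g\in\Lambda$.
\end{proposition}
\begin{proof}
On this set $d(g\cdot F,F)=d(F(\cdot+N_k\ba),F)$. The right side tends to zero in measure. If $g\notin\Lambda$, the left side is a fixed function that is positive almost everywhere, a contradiction.
\end{proof}

For the rest of this section $\varphi$ and $\varphi'$ are rational. Suppose that the discontinuities of $\varphi$ lie in $\frac1L\Z$, and let $1\le N\le q_{n+1}/L$ and $t=1/(2Lq_{n+1})$. Consider the points $\xi-j\alpha$, where $\xi$ is a discontinuity of $\varphi$ and $0\le j<N$. Multiplying their differences by $L$ and using \eqref{eq:cf}, we see that they are more than $t$ apart. Therefore, for each jump $J$ of $\varphi$,
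\begin{equation}\label{eq:sep}
m\{\varphi_N(\cdot+t)-\varphi_N=J\}\ge Nt.
\end{equation}

\begin{proposition}\label{prop:osc}
There are integers $N_k\ge1$ and positive numbers $t_k\to0$ such that $N_kt_k\le1$, the functions $\varphi_{N_k}$ are uniformly bounded, and $\inf_k m\{\varphi_{N_k}(\cdot+t_k)\ne\varphi_{N_k}\}>0$.
\end{proposition}
\begin{proof}
If $\alpha$ has bounded type, take $N=q_{n+1-2L}$. Then $N\le q_{n+1}/L$ and $N/q_{n+1}$ is bounded below, so \eqref{eq:sep} and the Denjoy--Koksma inequality give the claim.

Otherwise restrict to a subsequence with $a_{n+1}\to\infty$. Write $q=q_n$, $\delta=\delta_n$ and $\bar\varphi=\sum_{j=0}^{q-1}\varphi(\cdot+j/q)$. We have $\varphi_q=\bar\varphi$ outside the open $|\delta|$-neighborhood of $\frac1{Lq}\Z$, whose measure tends to zero.

Suppose that $\bar\varphi\ne0$ for infinitely many of these $n$. As $\bar\varphi$ has mean zero and period $1/q$, it then has at least $q$ discontinuities, all in $\frac1{Lq}\Z$. For $t=1/(Lq)$ this gives $m\{\bar\varphi(\cdot+t)\ne\bar\varphi\}\ge1/L$, and we take $N=q$.

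Suppose instead that $\bar\varphi=0$ for all large $n$ in the subsequence. Take $N=bq$ with $b=\lfloor q_{n+1}/(Lq)\rfloor$, so that $\varphi_N(\theta)=\sum_{j<b}\varphi_q(\theta+j\delta)$. Since $b|\delta|<1/(Lq)$, the points $\theta+j\delta$ visit at most two components of the neighborhood above, each at most twice. Thus $|\varphi_N|\le4\Var\varphi$. As $N/q_{n+1}\to1/L$, we conclude by \eqref{eq:sep}.
\end{proof}

The second criterion requires neither $N_k\ba\to0$ nor a bound on $\omega_{N_k}$.

\begin{proposition}\label{prop:twopoint}\leavevmode
\begin{enumerate}
\item $\Lambda$ contains some $(i,j)$ with $i\ne0$. If $K=\T^2$, one can take $j=0$.
\item Let $N_k$ be any integers, and let $h_k\to0$ in $K$. If $m_\Omega\{\omega_{N_k}(\cdot+h_k)-\omega_{N_k}=g\}\not\to0$, then $g\in\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first prove (2) under the extra assumption that all $\omega_{N_k}$ take values in $(I\times\Z)+\Lambda$ for one finite set $I\subset\Z$. Let $z$ belong to the set in (2), with $\omega_{N_k}(z)\in(i,j)+\Lambda$ and $i\in I$. Since $(0,j)$ is an isometry,
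\[
d\big((i,0)\cdot F(z),\,(i,0)\cdot g\cdot F(z+h_k)\big)=d\big(F(z+N_k\ba),F(z+h_k+N_k\ba)\big).
\]
On this set, the function $\min_{i\in I}d\big((i,0)\cdot F(z),(i,0)\cdot g\cdot F(z)\big)$ is therefore at most
\[
d\big(F(z+N_k\ba),F(z+h_k+N_k\ba)\big)+\max_{i\in I}d\big((i,0)\cdot g\cdot F(z+h_k),(i,0)\cdot g\cdot F(z)\big).
\]
This bound tends to zero in measure, because $m_\Omega$ is translation invariant. If $g\notin\Lambda$ the minimum is positive almost everywhere, a contradiction.

Now take $N_k,t_k$ from Proposition \ref{prop:osc} and put $h_k=t_kv$. The extra assumption holds. The function $\omega_{N_k}(\cdot+h_k)-\omega_{N_k}$ has $L^1$ norm at most $\Var\varphi+|w|\Var\varphi'$, and its first coordinate is nonzero on a set of measure bounded below. By Markov's inequality, along a subsequence it takes a fixed value $(i,j)$ with $i\ne0$ on a set of measure bounded below. Also $j=0$ if $w=0$. This proves (1).

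By (1), we have $(I\times\Z)+\Lambda=\Z^2$ for some finite $I$. So the extra assumption always holds.
\end{proof}

Assume now that $K\ne\T^2$. For $u\in K$, let $|u|_n$ be the minimum of $|k|/q_n+q_n|r|$ over the representations $u=k\ba+rv$. This function is symmetric and subadditive. By Proposition \ref{prop:torsion}, it is bounded below uniformly in $n$ when $u\neq0$ has finite order.

Let $D_1,D_2\subset\Omega$ be the finite sets of discontinuities of the two coordinates of $\omega$. Let $J_1,J_2$ be the corresponding jumps, measured in the direction $v$. Any infinite set of indices contains a subsequence along which $|\xi'-\xi|_n$ converges in $[0,\infty]$ for all $\xi\in D_1$ and $\xi'\in D_2$. Fix such a subsequence, and call $\xi$ and $\xi'$ \emph{partners} if the limit is zero.

\begin{proposition}\label{prop:partners}
The difference $\xi'-\xi$ is the same for all pairs of partners. The group $\Lambda$ contains $(J_1(\xi),J_2(\xi'))$ if $\xi,\xi'$ are partners. It contains $(J_1(\xi),0)$ if $\xi\in D_1$ has no partner, and $(0,J_2(\xi'))$ if $\xi'\in D_2$ has no partner.
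\end{proposition}
\begin{proof}
By rationality, the elements of $D_1-D_1$ and $D_2-D_2$ have finite order. So the differences attached to two pairs of partners differ by an element $u$ of finite order with $|u|_n\to0$, and $u=0$. In particular, every point has at most one partner.

Choose $0<\eta<1/4$ such that, for large $n$ in the subsequence, $|\xi'-\xi|_n>2\eta$ for any two distinct members of the disjoint union $D_1\sqcup D_2$ that are not partners. Put
\[
N=\lfloor\eta q_n\rfloor,\qquad t=\eta/q_n,\qquad Q=\{k\ba+rv:0\le k<N,\ 0<r\le t\}.
\]
By Proposition \ref{prop:torsion} this parametrization of $Q$ is injective. The measure of $Q$ is thus a constant multiple of $Nt$, and it has a positive limit. Almost everywhere,
\[
\omega_N(\cdot+tv)-\omega_N=\sum_{\xi\in D_1}(J_1(\xi),0)\,\mathbf 1_{\xi-Q}+\sum_{\xi'\in D_2}(0,J_2(\xi'))\,\mathbf 1_{\xi'-Q}.
\]
Two of the sets on the right are disjoint unless they come from partners. For partners, $\xi'-\xi=k\ba+rv$ with $k=o(N)$ and $r=o(t)$, so the measure of the symmetric difference of the two sets tends to zero. Apply Proposition \ref{prop:twopoint}(2).
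\end{proof}

\begin{remark}\label{rem:even}
If $\varphi=\varphi'=\tau$, all jumps are $\pm2$. So $\Lambda$ contains vectors $(2,j)$ and $(i,2)$ with $i,j$ even. If $\Lambda$ contains one of $(2,0)$ and $(0,2)$, it therefore contains $(2\Z)^2$.
\end{remark}

When $\beta=\alpha$, the cosets of $K$ are the circles $\Omega_c=\{(\theta,\theta+c):\theta\in\T\}$. We parametrize them by $\theta$, and the two definitions of $|\cdot|_n$ agree.

\begin{proposition}\label{prop:diagonal}
Let $\beta=\alpha$, $\varphi'=\varphi$ and $\Omega=\Omega_c$, and suppose that the values of $\varphi$ generate $\Z$. If $\liminf|c|_n=0$, then $(1,1)\in\Lambda$.
\end{proposition}
\begin{proof}
Work along a subsequence with $|c|_n\to0$. Each $\xi\in D_1$ has the partner $\xi-c$, with the same jump. Hence $(J,J)\in\Lambda$, where $J$ is the greatest common divisor of the jumps. All values of $\varphi$ are congruent modulo $J$ to one integer $b$, which is coprime to $J$.

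We may assume that $q_{n-1}$ and $q_n$ are constant modulo $J$. For $N\in\{q_{n-1},q_n\}$, the function $\omega_N$ is uniformly bounded. By \eqref{eq:shift}, its two coordinates agree outside a set of measure at most $L|c|_n$. Proposition \ref{prop:return} gives $(i,i),(i',i')\in\Lambda$ with $i\equiv bq_{n-1}$ and $i'\equiv bq_n$ modulo $J$. Finally, $\gcd(i,i',J)=1$.
\end{proof}

The case $c=0$ recovers the following property of ergodic cocycles; compare \cite{LL}.

\begin{proposition}\label{prop:fixed}
Suppose that the values of the rational step function $\varphi$ generate $\Z$. Let $A$ be a homeomorphism of a separable metric space, and let $F$ be measurable with $F(\theta+\alpha)=A^{\varphi(\theta)}F(\theta)$. Then $F$ is constant, equal to a fixed point of $A$. In particular, every invariant function of $R_\alpha\rtimes_\varphi S$ is an $S$-invariant function of $y$ alone.
\end{proposition}
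\begin{proof}
Let $(i,j)$ act by $A^i$. Proposition \ref{prop:diagonal} gives $AF=F$, so $F$ is $R_\alpha$-invariant. For a bounded invariant function $G$, apply this to $\theta\mapsto G(\theta,\cdot)\in L^2(\nu)$, with $Af=f\circ S^{-1}$.
\end{proof}

\section{Easy isomorphisms, and joinings as equivariant maps}\label{sec:easy}
The following is \cite[Proposition 4.1]{CV}, with the first map applied only above an invariant set. It follows from the identities $\tau(\theta+1/2)=-\tau(\theta)$ and $\tau(1/2-\theta)=\tau(\theta)$.

\begin{proposition}\label{prop:easy}
If $S'$ is the flip of $S$ along the invariant set $E$, then $(\theta,y)\mapsto(\theta+\frac12\mathbf 1_E(y),y)$ is an isomorphism from $R_\alpha\rtimes_\tau S'$ to $R_\alpha\rtimes_\tau S$. The map $(\theta,x)\mapsto(1/2-\theta,x)$ is an isomorphism from $R_\beta\rtimes_\tau T$ to $R_{-\beta}\rtimes_\tau T$.
\end{proposition}

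Let $\varphi,\varphi'$ be rational. By a \emph{measure over $\Omega$} we mean a probability measure $\lambda$ on $\Omega\times Y\times X$ that is invariant under the product of $R_\alpha\rtimes_\varphi S$ and $R_\beta\rtimes_{\varphi'}T$. We do not prescribe its marginals. The coset containing the base point is an invariant function. Hence every joining of the two skew products is an average of measures over cosets, and an ergodic joining is a measure over a single coset. Put
\[
\Lambda(\lambda)=\{(i,j)\in\Z^2:\ \lambda\text{ is invariant under }\id\times S^i\times T^j\}.
\]
By unique ergodicity $\lambda$ projects to $m_\Omega$. Its conditional measures on $Y\times X$ satisfy
\[
\lambda_{z+\ba}=(S^{\varphi(z_1)}\times T^{\varphi'(z_2)})_*\lambda_z.
\]
Denote their marginals by $\nu_z$ and $\mu_z$.

Let $U,V$ be unitary operators on separable Hilbert spaces $\Hil_1,\Hil_2$. Then $\Z^2$ acts on each norm ball of operators $\Hil_1\to\Hil_2$ by $(i,j)\cdot\Phi=V^{-j}\Phi U^i$. Give the ball the metric $\sum_k2^{-k}\|(\Phi-\Psi)f_k\|$, where $(f_k)$ is an orthonormal basis of $\Hil_1$. This metric is separable and induces the strong topology. The action is by homeomorphisms, and $(0,1)$ is an isometry. An equivariant map into such a ball will be called an \emph{operator field}.

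\begin{proposition}\label{prop:field}
Let $\lambda$ be a measure over $\Omega$. There are invariant probability measures $\bar\nu$ for $S$ and $\bar\mu$ for $T$ such that
\[
\langle\Phi_zf,g\rangle=\int f(y)\overline{g(x)}\,d\lambda_z(y,x)
\]
defines an operator field $\Phi_z\colon L^2(\bar\nu)\to L^2(\bar\mu)$ for the Koopman operators $U,V$ of $S,T$. Its stabilizer is $\Lambda(\lambda)$.
\end{proposition}
\begin{proof}
The map $z\mapsto\nu_z$ is equivariant when $(i,j)$ acts on probability measures on $Y$ by $S^i_*$. By Proposition \ref{prop:twopoint}(1), there is $i\ge1$ with $S^i_*\nu_z=\nu_z$. The measure $\bar\nu=\frac1i\sum_{k<i}S^k_*\nu_z$ is $S$-invariant and unchanged by $z\mapsto z+\ba$. It is therefore independent of $z$, and $\nu_z\le i\bar\nu$. Exchanging the two systems gives $\bar\mu$ and $j$ with $\mu_z\le j\bar\mu$.

By the Cauchy--Schwarz inequality, $\Phi_z$ is well defined and has norm at most $\sqrt{ij}$. Each $z\mapsto\Phi_zf$ is weakly measurable, hence measurable by separability. The measure $(S^k\times T^l)_*\lambda_z$ corresponds to the operator $V^{-l}\Phi_zU^k$, which gives the remaining assertions.
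\end{proof}

\begin{remark}\label{rem:marginals}
Let $\beta=\alpha$ and $\varphi'=\varphi$, and suppose that the values of $\varphi$ generate $\Z$. Then $\nu_\theta$ and $\mu_\theta$ are constant, by Proposition \ref{prop:fixed}. If $\lambda$ is a joining, it follows that $\nu_\theta=\bar\nu=\nu$ and $\mu_\theta=\bar\mu=\mu$.
\end{remark}

\section{The cohomological equation}\label{sec:equation}
Let $\zeta_c=\tau(\cdot+c)-\tau$, and let $V$ be a unitary operator on a separable Hilbert space $\Hil$. This section studies the measurable solutions $F\colon\T\to\Hil$ of
\begin{equation}\label{eq:main}
F(\theta+\alpha)=V^{\zeta_c(\theta)}F(\theta).
\end{equation}
The spectral measure of $F(\theta)$ is $R_\alpha$-invariant as a function of $\theta$, so it is constant. In particular, $\|F\|$ and $\|V^2F-F\|$ are constant.

\begin{proposition}\label{prop:divergent}
If $|c|_n\to0$ and $c\notin H$, then every solution of \eqref{eq:main} satisfies $V^2F=F$.
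\end{proposition}
\begin{proof}
Expand $c$ as in Proposition \ref{prop:digits}(2), and put $\epsilon_n=|b_n|q_n|\delta_n|$. Then $\epsilon_n\le\rho_n+\rho_{n+1}\to0$. Since $\epsilon_n\ge|b_n|/(4a_{n+1})$ and $c\notin H$, we have $\sum\epsilon_n=\infty$. Let $B_n$ be the closed $(4\epsilon_n/q_n)$-neighborhood of $\frac1{2q_n}\Z$. For large $n$, its measure is $16\epsilon_n$.

We claim that for each large $n$ with $b_n\ne0$ there are an integer $N$ with $\|N\alpha\|\le\epsilon_n/q_n$ and a set $A_n$ such that
\begin{equation}\label{eq:rare}
m(A_n)\ge\epsilon_n/2,\qquad A_n\cup(A_n+N\alpha)\subset B_n,\qquad|\tau_N(\cdot+c)-\tau_N|=2\ \text{ on }A_n.
\end{equation}
Drop the index $n$ from $b,p,q,\delta,\epsilon$, and note that $|\delta|\le|b\delta|=\epsilon/q$. Take $N=q$ if $q$ is odd, and $N=|b|q$ if $q$ is even. Put $\Delta=\tau_N(\cdot+b\delta)-\tau_N$.

Suppose that $q$ is odd. Then $\tau_q$ has $2q$ jumps of size $\pm2$, one within $|\delta|$ of each point of $\frac1{2q}\Z$. So $|\Delta|=2$ on a set of measure $2\epsilon$, which lies within $2\epsilon/q$ of $\frac1{2q}\Z$.

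Suppose that $q$ is even. Then $p$ is odd, so $(q/2)\alpha=1/2+\delta/2 \bmod 1$ and
\[
\tau_q=\tau_{q/2}-\tau_{q/2}(\cdot+\delta/2).
\]
The function $\tau_{q/2}$ has $q$ jumps of size $\pm2$, one within $|\delta|/2$ of each point of $\frac1q\Z$. Hence $|\tau_q|=2$ on $q$ arcs of length $|\delta|/2$, one within $|\delta|$ of each point of $\frac1q\Z$, and $\tau_q=0$ elsewhere. Now
\[
\Delta=\sum_{j=0}^{|b|-1}\big(\tau_q(\cdot+(b+j)\delta)-\tau_q(\cdot+j\delta)\big).
\]
These are $2|b|$ translates of $\tau_q$ by distinct multiples of $\delta$ of size less than $2\epsilon/q$, so their supports are disjoint. Thus $|\Delta|=2$ on a set of measure $\epsilon$, which lies within $3\epsilon/q$ of $\frac1q\Z$.

In both cases $N\le|b|q$ and $\|N\alpha\|\le|b\delta|$. Since $c=b\delta+k_n\alpha+r_{n+1}$, estimate \eqref{eq:shift} shows that $\tau_N(\cdot+c)-\tau_N=\Delta$ outside a set of measure at most
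\[
2|k_n|\,|b\delta|+2|b|q\,|r_{n+1}|\le\epsilon\,(2\rho_n+4\rho_{n+1})=o(\epsilon).
\]
This proves \eqref{eq:rare}.

Suppose now that $\gamma=\|V^2F-F\|>0$. By Lusin's theorem, $F$ is uniformly continuous on a compact set $C$ with $m(\T\smallsetminus C)<10^{-5}$. Almost everywhere on $A_n$ we have $\|F(\theta+N\alpha)-F(\theta)\|=\gamma$. So for large $n$, one of $\theta$ and $\theta+N\alpha$ lies outside $C$. This gives
\begin{equation}\label{eq:outside}
m(B_n\smallsetminus C)\ge\epsilon_n/4
\end{equation}
for all large $n$; the inequality is trivial when $b_n=0$.

Let $n\le n'$ be large. As $B_n$ is a union of $2q_n$ arcs and $B_{n'}$ has period $1/(2q_{n'})$,
\[
m(B_n\cap B_{n'})\le16\epsilon_{n'}(16\epsilon_n+q_n/q_{n'}).
\]
Take a finite block of large indices on which $E=\sum\epsilon_n\ge1$. By \eqref{eq:lac}, on this block $\|\sum\mathbf 1_{B_n}\|_2^2\le512E^2+128E\le640E^2$. Summing \eqref{eq:outside} and applying the Cauchy--Schwarz inequality, we obtain $E^2/16\le640E^2\,m(\T\smallsetminus C)$. This contradicts the choice of $C$.
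\end{proof}

For the rest of the section, fix $c\in H$ and an expansion with $\sum|b_n|/a_{n+1}<\infty$. Put
\[
g_n(\theta)=\sum_{j<n,\ j\in\Odd}b_j\tau(q_j\theta),\qquad\Theta_n(\theta,\theta')=\tau_{k_n}(\theta)-\tau_{k_n}(\theta').
\]
Since $k_n\alpha\to c$, for almost every $\theta$ we have
\begin{equation}\label{eq:eventually}
\partial\tau_{k_n}(\theta)=\tau(\theta+k_n\alpha)-\tau(\theta)=\zeta_c(\theta)\quad\text{for all large }n.
\end{equation}

\begin{proposition}\label{prop:series}
For almost every $\theta$, the sequence $\tau_{k_n}(\theta)-g_n(\theta)$ is eventually constant. Its limit $f\colon\T\to\Z$ satisfies
\begin{equation}\label{eq:series}
\zeta_c=\partial f+\sum_{n\in\Odd}b_n\,\partial\big(\tau(q_n\,\cdot)\big),
\end{equation}
where at almost every point only finitely many terms are nonzero.
\end{proposition}
\begin{proof}
The sum $\sum_{j=0}^{q-1}\tau(\theta+j/q)$ equals $\tau(q\theta)$ for odd $q$, and vanishes for even $q$. The difference $\tau_{k_{n+1}}(\theta)-\tau_{k_n}(\theta)$ is the sign of $b_n$ times the sum of $\tau(\theta+j\alpha)$ over $|b_n|q_n$ consecutive integers $j$. These satisfy $|j|\le M=\max(|k_n|,|k_{n+1}|)$. We may replace each $j\alpha$ by $jp_n/q_n$, unless $\theta$ is within $M|\delta_n|/q_n$ of $\frac1{2q_n}\Z$. Thus $\tau_{k_{n+1}}-\tau_{k_n}=g_{n+1}-g_n$ outside a set of measure at most $4M|\delta_n|\le4(\rho_n+\rho_{n+1})$.

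These bounds are summable, so the Borel--Cantelli lemma gives the first assertion. The second then follows from \eqref{eq:eventually}.
\end{proof}

\begin{proposition}\label{prop:cauchy}
Let $G\colon\T\to\Hil$ be measurable, and suppose that almost all $G(\theta')$ have the same spectral measure $\sigma$. The sequence $V^{\Theta_n(\theta,\theta')}G(\theta')$ converges in $L^2(\T^2;\Hil)$ if and only if $\sigma$ is carried by $\Sigma_c$.
\end{proposition}
\begin{proof}
For $n<n'$, put $\Gamma_{n,n'}(s)=\int e(s(\tau_{k_{n'}}-\tau_{k_n}))\,dm$. By the spectral theorem, the squared distance between the terms of index $n$ and $n'$ is $2\int(1-|\Gamma_{n,n'}|^2)\,d\sigma$. We claim that, as $n\to\infty$,
\begin{equation}\label{eq:product}
\Gamma_{n,n'}(s)=\prod_{n\le j<n',\ j\in\Odd}\cos(2\pi b_js)+o(1)\qquad\text{uniformly in $s$ and $n'$.}
\end{equation}

Let $I_j=\int e(s(g_j-g_n))\,dm$ for $j\ge n$. By Proposition \ref{prop:series}, $\Gamma_{n,n'}(s)=I_{n'}+o(1)$ uniformly. We have $I_{j+1}=I_j$ for $j\notin\Odd$. For $j\in\Odd$ we use
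\[
e(sb_j\tau(q_j\theta))=\cos(2\pi b_js)+i\sin(2\pi b_js)\,\tau(q_j\theta).
\]
The function $\tau(q_j\theta)$ has mean zero on every arc of length $1/q_j$, and $g_j-g_n$ has at most $\sum_{n\le l<j}2|b_l|q_l$ discontinuities. Hence
\[
|I_{j+1}-\cos(2\pi b_js)I_j|\le\frac2{q_j}\sum_{n\le l<j}|b_l|q_l.
\]
By \eqref{eq:lac}, these errors add up to at most $8\sum_{l\ge n}|b_l|/a_{l+1}$. This proves \eqref{eq:product}.

The sequence is therefore Cauchy if and only if $\int\big(1-\prod_{j\ge n,\,j\in\Odd}\cos^2(2\pi b_js)\big)\,d\sigma(s)\to0$. As $\sin^2(2\pi b_js)$ is comparable to $\|2b_js\|^2$, the product tends to $1$ for $s\in\Sigma_c$, and it vanishes for all $n$ when $s\notin\Sigma_c$.
\end{proof}

Let $\Hil_c\subset\Hil$ be the closed subspace of vectors whose spectral measure is carried by $\Sigma_c$. Since $\Sigma_c=-\Sigma_c$, it is the same for $V$ and $V^{-1}$.

\begin{proposition}\label{prop:range}
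Every solution of \eqref{eq:main} takes values in $\Hil_c$.
\end{proposition}
\begin{proof}
Put $F_n(\theta)=V^{-\tau_{k_n}(\theta)}F(\theta)$. Every $u\in\T$ can be written as $N\alpha+h$ with $0\le N<q_n$ and $|h|\le2/q_n$. By \eqref{eq:main} and \eqref{eq:swap},
\[
F_n(\theta+N\alpha)=V^{\tau_N(\theta+c)-\tau_N(\theta+k_n\alpha)}F_n(\theta),
\]
and the exponent vanishes outside a set of measure at most $2q_n|r_n|$. Outside a set of measure at most $4|k_n|/q_n$, we also have $\tau_{k_n}(\theta+h)=\tau_{k_n}(\theta)$, and then $\|F_n(\theta+h)-F_n(\theta)\|=\|F(\theta+h)-F(\theta)\|$.

Since $\|F\|$ is constant, it follows that $\sup_u\|F_n(\cdot+u)-F_n\|_{L^2}\to0$. Integrating over $u$ gives
\[
\iint\|F(\theta)-V^{\Theta_n(\theta,\theta')}F(\theta')\|^2\,d\theta\,d\theta'=\iint\|F_n(\theta)-F_n(\theta')\|^2\,d\theta\,d\theta'\to0.
\]
Apply Proposition \ref{prop:cauchy} with $G=F$.
\end{proof}

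\begin{proposition}\label{prop:W}
Let $V$ be the Koopman operator of $T$. Then $\Hil_c$ is the $L^2$ space of a factor $T_c$ of $T$. There are integers $j_n$ such that, along a subsequence, the limit
\[
W_{c,\theta}=\lim_n T_c^{\,\tau_{k_n}(\theta)-j_n}
\]
exists for almost every $\theta$, in the weak topology on the automorphism group of the factor space. It commutes with $T_c$, and
\begin{equation}\label{eq:W}
W_{c,\theta+\alpha}=T_c^{\zeta_c(\theta)}W_{c,\theta}.
\end{equation}
Consequently $W_c(\theta,x)=(\theta+c,W_{c,\theta}x)$ is an automorphism commuting with $R_\alpha\rtimes_\tau T_c$.
\end{proposition}
\begin{proof}
The closed subspace $\Hil_c$ contains the constants and is invariant under $V^{\pm1}$. By Proposition \ref{prop:cauchy}, it consists of the $f$ for which $V^{\Theta_n}f$ is Cauchy in $L^2(\T^2\times X)$. This property passes from $f$ to $\bar f$ and $|f|$. Hence $\Hil_c$ is the $L^2$ space of an invariant $\sigma$-algebra.

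By a diagonal argument over a countable dense subset of $\Hil_c$, along a subsequence $V^{\Theta_n(\theta,\theta')}$ converges strongly on $\Hil_c$ for almost every $(\theta,\theta')$. Exchanging $\theta$ and $\theta'$ shows that the inverses converge as well. The limit is thus unitary. It comes from an automorphism, since Koopman operators form a closed subgroup of the unitary group.

Fix a typical $\theta'$ and set $j_n=\tau_{k_n}(\theta')$. Equation \eqref{eq:W} follows from \eqref{eq:eventually}. It can be rewritten as $W_{c,\theta+\alpha}T_c^{\tau(\theta)}=T_c^{\tau(\theta+c)}W_{c,\theta}$, which is the last assertion.
\end{proof}

We fix one such $W_c$ for each $c\in H$. Later arguments use only that $W_{c,\theta}$ is a measurable family of automorphisms commuting with $T_c$ and satisfying \eqref{eq:W}.

\section{Joinings of skew products over the same rotation}\label{sec:same}
In this section $\beta=\alpha$ and $\varphi=\varphi'=\tau$.

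\begin{proposition}\label{prop:same}
Let $\Lambda$ be the stabilizer of an operator field on $\Omega_c$. If $c\notin H+1/2$, then $(1,1)\in\Lambda$. If $c\notin H$, then $(1,-1)\in\Lambda$.
\end{proposition}
\begin{proof}
The equation $\Phi_{\theta+\alpha}=V^{-\tau(\theta+c)}\Phi_\theta U^{\tau(\theta)}$ is unchanged when $(c,V)$ is replaced by $(c+1/2,V^{-1})$. This substitution changes the sign of the second coordinate in $\Lambda$. So it suffices to prove the second assertion. The same substitution and Proposition \ref{prop:diagonal} show that $(1,-1)\in\Lambda$ if $\liminf|c+1/2|_n=0$. We may thus assume that $c\notin H$ and $\liminf|c+1/2|_n>0$.

If $|c|_n\not\to0$, then along a suitable subsequence the point $0\in D_1$ has no partner in $D_2=\{-c,1/2-c\}$. Hence $(2,0)\in\Lambda$, by Proposition \ref{prop:partners}.

If $|c|_n\to0$, then $(1,1)\in\Lambda$ by Proposition \ref{prop:diagonal}. This means that $\Phi_\theta U=V\Phi_\theta$, and therefore
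\begin{equation}\label{eq:reduced}
\Phi_{\theta+\alpha}=V^{-\zeta_c(\theta)}\Phi_\theta.
\end{equation}
Proposition \ref{prop:divergent}, applied to $V^{-1}$ and each map $\theta\mapsto\Phi_\theta f$, gives $(0,2)\in\Lambda$.

In both cases $(2\Z)^2\subset\Lambda$, by Remark \ref{rem:even}. For $n\in\Odd$, both coordinates of $\omega_{q_n}$ are odd and bounded by $4$. By Proposition \ref{prop:return}, $\Lambda$ contains a vector with two odd coordinates. Thus $(1,-1)\in\Lambda$.
\end{proof}

\begin{remark}\label{rem:kronecker}
For ergodic $T$, the Kronecker factor of $R_\beta\rtimes_\tau T$ is generated by the circle coordinate and the $T^2$-invariant functions \cite[\S5]{CV}. It is thus the $\sigma$-algebra of $(\id\times T^2)$-invariant sets. By the mean ergodic theorem, a joining that is invariant under both $\id\times S^2\times\id$ and $\id\times\id\times T^2$ is relatively independent over the Kronecker factors.
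\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:D}(2) and (3)]
Let $\lambda$ be a joining over $c$. Let $\Phi_\theta\colon L^2(\nu)\to L^2(\mu)$ be the operator field given by Proposition \ref{prop:field} and Remark \ref{rem:marginals}. If $c\notin H\cup(H+1/2)$, then $\Lambda(\lambda)$ contains $(1,1)$ and $(1,-1)$, and (2) follows from Remark \ref{rem:kronecker}.

Let $c\in H$. Then $c\notin H+1/2$, so $\Phi_\theta U=V\Phi_\theta$ and \eqref{eq:reduced} holds. Let $\Pi_S,\Pi_T$ be the spectral projections of $U,V$ associated with $\Sigma_c$. They are the conditional expectations onto $S_c$ and $T_c$. Proposition \ref{prop:range} gives $\Pi_T\Phi_\theta=\Phi_\theta$. An operator intertwining two unitaries intertwines their spectral projections, so
\[
\Phi_\theta=\Pi_T\Phi_\theta\Pi_S.
\]
This says that $\lambda$ is the relatively independent extension of its restriction $\lambda'$ to $R_\alpha\rtimes_\tau S_c$ and $R_\alpha\rtimes_\tau T_c$.

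The conditional measures $\lambda'_\theta$ are joinings of $S_c$ and $T_c$, and $\lambda'_{\theta+\alpha}=(\id\times T_c^{\zeta_c(\theta)})_*\lambda'_\theta$. By \eqref{eq:W}, the joining $\kappa=(\id\times W_{c,\theta}^{-1})_*\lambda'_\theta$ is unchanged by $\theta\mapsto\theta+\alpha$. It is therefore independent of $\theta$, and $\lambda$ has the stated form for a unique $\kappa$.

Conversely, for any joining $\kappa$ of $S_c$ and $T_c$, the measure $m\times\kappa$ defines a joining over $0$ of the two factor skew products. Applying $W_c$ in the second system gives a joining over $c$. The correspondence is clearly affine.
\end{proof}

\section{Joinings of skew products over different rotations}\label{sec:different}
We keep $\varphi=\varphi'=\tau$. Every joining is an average of measures over cosets, so the next result and Remark \ref{rem:kronecker} prove Theorem \ref{thm:D}(1).

\begin{proposition}\label{prop:different}
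If $\beta\ne\pm\alpha$, every measure $\lambda$ over a coset $\Omega$ satisfies $(2\Z)^2\subset\Lambda(\lambda)$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the operator field of $\lambda$, and write $\Lambda=\Lambda(\lambda)$. The second map in Proposition \ref{prop:easy} replaces $\beta$ by $-\beta$ without changing $\Lambda$. We may thus assume that $\beta\ne-\alpha+1/2$.

If $K=\T^2$, use \eqref{eq:sep} with $N=\lfloor q_{n+1}/2\rfloor$, and Proposition \ref{prop:twopoint}(2) with $h=(t,0)$. This gives $(2,0)\in\Lambda$. Exchanging the two systems gives $(0,2)\in\Lambda$.

Let $K\ne\T^2$, and suppose that the conclusion fails. By Remark \ref{rem:even}, neither $(2,0)$ nor $(0,2)$ lies in $\Lambda$. By Proposition \ref{prop:partners}, every discontinuity has a partner, and $D_2$ is a translate of $D_1$. These sets are cosets of the kernels of the surjective characters $z\mapsto2z_1$ and $z\mapsto2z_2$ of $K$. The kernels therefore coincide, and the characters differ by an automorphism of $\T$. Thus $2\beta=\pm2\alpha$, which leaves only $\beta=\alpha+1/2$.

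Now $K$ contains the diagonal and the point $(0,1/2)$. Translating a pair of partners by $(0,1/2)$ gives a pair of partners with the same $J_1$ and the opposite $J_2$. So $\Lambda$ contains the group $\Lambda_0$ generated by $(2,2)$ and $(2,-2)$, which has index two in $(2\Z)^2$. On a circle $\{(\theta,\theta+c)\}\subset\Omega$, put
\[
G_\theta=\Phi_{(\theta,\theta+c)}-(2,0)\cdot\Phi_{(\theta,\theta+c)},\qquad\chi(\theta)=\tau(\theta)\tau(\theta+c).
\]
The elements of $\Lambda_0$ fix $G_\theta$, and the other elements of $(2\Z)^2$ change its sign. On this circle
\[
\omega_2=\big(\tau(\theta)+\tau(\theta+\alpha),\ \tau(\theta+c)-\tau(\theta+c+\alpha)\big).
\]
This vector lies in $\Lambda_0$ exactly when both or neither of its coordinates vanish, that is, when $\chi(\theta)\chi(\theta+\alpha)=-1$. Every matrix coefficient $g(\theta)$ of $G_\theta$ therefore satisfies
\[
g(\theta+2\alpha)=-\chi(\theta)\chi(\theta+\alpha)g(\theta).
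\]
Hence $|g|$ is constant, and $\chi(\theta)g(\theta)g(\theta+\alpha)$ changes sign under $R_\alpha$. Since $-1$ is not an eigenvalue of $R_\alpha$, we get $g=0$. So $G=0$ and $(2,0)\in\Lambda$, a contradiction.
\end{proof}

\section{Proofs of the isomorphism theorems}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:A}]
The conditions are sufficient by Proposition \ref{prop:easy}. Conversely, let $\Upsilon(\theta,y)=(\phi(\theta,y),\psi_\theta(y))$ be a factor map, and let $\lambda$ be the joining carried by its graph. Write $\lambda$ as an average of measures over cosets. If $\beta\ne\pm\alpha$, Proposition \ref{prop:different} shows that $\lambda$ is invariant under $\id\times\id\times T^2$. As $\lambda$ is carried by a graph, this forces $T^2=\id$. Therefore $\beta=\pm\alpha$, and by Proposition \ref{prop:easy} we may assume that $\beta=\alpha$.

The function $\phi(\theta,y)-\theta$ is invariant. By Proposition \ref{prop:fixed}, it is an $S$-invariant function $c(y)$. Replace $S$ by its flip along $\{y:c(y)\in H+1/2\}$, and compose $\Upsilon$ with the first map in Proposition \ref{prop:easy}. Since $H$ and $H+1/2$ are disjoint, we now have $c(y)\notin H+1/2$ almost everywhere. By Propositions \ref{prop:field} and \ref{prop:same}, $\lambda$ is invariant under $\id\times S\times T$. That is,
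\[
\psi_\theta\circ S=T\circ\psi_\theta\quad\text{for almost every }\theta.
\]

We also have $\psi_{\theta+\alpha}(S^{\tau(\theta)}y)=T^{\tau(\theta+c(y))}\psi_\theta(y)$, so $\psi_{\theta+\alpha}(y)=\psi_\theta(S^{\zeta_{c(y)}(\theta)}y)$. The map $y\mapsto S^{\zeta_{c(y)}(\theta)}y$ preserves $\nu$, because its exponent is $S$-invariant. Thus $(\psi_\theta)_*\nu$ is independent of $\theta$, and it equals its average $\mu$. Almost every $\psi_\theta$ is therefore a factor map from $S$ to $T$.

Suppose that $\Upsilon$ is invertible. By Proposition \ref{prop:fixed}, its inverse has the form $(\theta',x)\mapsto(\theta'-c'(x),\psi'(\theta',x))$. Then $c(y)=c'(\psi_\theta y)$, and
\[
y=\psi'\big(\theta+c'(\psi_\theta y),\psi_\theta y\big)
\]
almost everywhere. Almost every $\psi_\theta$ thus has a measurable left inverse, and it is an isomorphism.
\end{proof}

\begin{remark}\label{rem:involution}
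Let $T^2=\id$. Then the two skew products are isomorphic if and only if $S$ is isomorphic to $T$ and one of the following holds: $\beta=\pm\alpha$; or $\beta=\pm\alpha+1/2$ and the fixed points of $T$ form a null set.

Indeed, for $\beta=\pm\alpha$ the preceding proof did not use $T^2\ne\id$. For $\beta\ne\pm\alpha$, its first paragraph, applied to the inverse isomorphism, gives $S^2=\id$. Both systems are then direct products, with ergodic components indexed by the orbits in the fibers. The eigenvalue group of a component of $R_\alpha\times S$ is $\Z\alpha$ or $\Z\alpha+\frac12\Z$, according as the orbit has one or two points. Matching components shows that almost all orbits have two points, that $\beta=\pm\alpha+1/2$, and that the orbit spaces are isomorphic. So $S$ is isomorphic to $T$. Conversely, if $\iota\colon X\to\{0,1\}$ satisfies $\iota\circ T=1-\iota$, then $(\theta,x)\mapsto(\theta+\iota(x)/2,x)$ conjugates $R_\alpha\times T$ to $R_{\alpha+1/2}\times T$, as in \cite[\S7]{CV}.
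\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The listed maps are factor maps, by Propositions \ref{prop:easy} and \ref{prop:W}. They are invertible exactly when $\upsilon$ is. Since $1/2\notin H$, the first coordinate determines $\ell$ and $c$, and then the map determines $\upsilon$.

Let $\Upsilon$ be any factor map. By Proposition \ref{prop:fixed} and the ergodicity of $S$, it has the form $(\theta,y)\mapsto(\theta+c,\psi_\theta y)$. As $T^2\ne\id$, its graph joining $\lambda$ satisfies $(0,2)\notin\Lambda(\lambda)$. Proposition \ref{prop:same} gives $c\in H\cup(H+1/2)$. If $c\in H+1/2$, we replace $S$ by $S^{-1}$ using Proposition \ref{prop:easy}; this is the case $\ell=-1$. So assume that $c\in H$.

Then $(1,1)\in\Lambda(\lambda)$, which gives $\psi_\theta S=T\psi_\theta$ and $\psi_{\theta+\alpha}=T^{\zeta_c(\theta)}\psi_\theta$. By Remark \ref{rem:marginals}, $(\psi_\theta)_*\nu=\mu$. The operator field of $\lambda$ thus satisfies $\Phi_\theta(g\circ\psi_\theta)=g$, so $\Phi_\theta$ is onto $L^2(\mu)$. By \eqref{eq:reduced} and Proposition \ref{prop:range}, we get $T_c=T$, that is, $c\in H_T$. Finally, \eqref{eq:W} shows that the factor map $\upsilon=W_{c,\theta}^{-1}\psi_\theta$ is unchanged by $\theta\mapsto\theta+\alpha$. Hence it does not depend on $\theta$.
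\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Since $\tau(\cdot+c)+\tau=-\zeta_{c+1/2}$, it suffices to treat $\ell=1$. If $c\in H_0$, the sum in \eqref{eq:series} is finite, so $\zeta_c$ is a coboundary.

Conversely, let $\zeta_c=\partial f$. For each $s$, the function $e(-sf)$ is an operator field on $\Omega_c$ for $U=V=e(s)$ acting on $\C$. When $s$ is irrational its stabilizer does not contain $(1,-1)$, so $c\in H$ by Proposition \ref{prop:same}. Proposition \ref{prop:range}, applied to $e(sf)$, shows that every $s$ lies in $\Sigma_c$. By dominated convergence, $\int\|2b_ns\|\,ds\to0$ along $\Odd$. This integral equals $1/4$ whenever $b_n\ne0$, so $c\in H_0$.

(2) We always have $H_0\subset H_T$. If equality holds, we may take $W_{c,\theta}=T^{f(\theta)}$ with $\zeta_c=\partial f$. Any $S$ whose skew product is isomorphic to that of $T$ is ergodic, so Theorem \ref{thm:B} gives the form \eqref{eq:old}. If instead $c\in H_T\smallsetminus H_0$, then $W_c$ is not of this form, by (1). It remains to decide when $H_T\ne H_0$.

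Let $c\in H_T\smallsetminus H_0$. Along the infinitely many $n\in\Odd$ with $b_n\ne0$ we have $a_{n+1}\to\infty$, and $T^{2b_n}\to\id$ by the spectral theorem. No nonzero power of $T$ is the identity, so $|b_n|\to\infty$ and $T$ is rigid.

Conversely, let $T$ be rigid, with maximal spectral type $\sigma$. There are positive integers $u_j$ with $\sum_j\int\|2u_js\|^2\,d\sigma(s)<\infty$. If $\sup_{n\in\Odd}a_{n+1}=\infty$, choose increasing $n_j\in\Odd$ with $a_{n_j+1}\ge2^ju_j$. Then $\sum_ju_j\delta_{n_j}\in H_T\smallsetminus H_0$.
\end{proof}

\section{Other step functions}\label{sec:other}
\begin{proof}[Proof of Theorem \ref{thm:E}(1)]
If $\beta=\varepsilon\alpha$ and $\varphi'(\varepsilon\theta+c)=\ell\varphi(\theta)$, then
\begin{equation}\label{eq:affine}
(\theta,x)\mapsto(\varepsilon\theta+c,x)
\end{equation}
is an isomorphism from $R_\alpha\rtimes_\varphi T^\ell$ to $R_\beta\rtimes_{\varphi'}T$. So the conditions are sufficient.

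Conversely, let $\Upsilon$ be a factor map. By Proposition \ref{prop:fixed} its graph joining $\lambda$ is ergodic, so it is a measure over one coset $\Omega$. No nonzero power of $T$ is the identity, so $\Lambda=\Lambda(\lambda)$ contains no $(0,j)$ with $j\ne0$. Thus $\Lambda$ has rank at most one. Apply Proposition \ref{prop:twopoint}(1) with the two systems in either order. It shows that $\Lambda$ lies on a line $\{(i,\ell i)\}$ with $\ell\in\Q\smallsetminus\{0\}$, and that $K\ne\T^2$.

By Proposition \ref{prop:partners}, every discontinuity has a partner. So there is $u\in K$ with $\liminf|u|_n=0$ such that $D_2=D_1+u$ and $J_2(\xi+u)=\ell J_1(\xi)$ for all $\xi\in D_1$. The function $\varphi'(z_2+u_2)-\ell\varphi(z_1)$ on $\Omega$ has no jumps, and it has mean zero on each circle. Therefore
\[
\varphi'(z_2+u_2)=\ell\varphi(z_1)\quad\text{almost everywhere on }\Omega.
\]
The values of each function generate $\Z$, so $\ell=\pm1$. If $(t,0)$ or $(0,t)$ belongs to $K$, then $t$ is a period of $\varphi$ or of $\varphi'$, and $t=0$. Hence $K$ is the graph of an automorphism $t\mapsto\varepsilon t$ of $\T$, and $\beta=\varepsilon\alpha$. Write $\Omega=\{(\theta,\varepsilon\theta+c_1)\}$ and $c=c_1+\varepsilon u_1$. Then $\varphi'(\varepsilon\theta+c)=\ell\varphi(\theta)$.

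Composing $\Upsilon$ with the inverse of \eqref{eq:affine} gives a factor map $(\theta,y)\mapsto(\theta-u_1,\psi_\theta y)$ from $R_\alpha\rtimes_\varphi S$ to $R_\alpha\rtimes_\varphi T^\ell$. Here $\liminf|u_1|_n=0$. Proposition \ref{prop:diagonal} gives $\psi_\theta S=T^\ell\psi_\theta$, and Remark \ref{rem:marginals} gives $(\psi_\theta)_*\nu=\mu$. If $\Upsilon$ is invertible, then so is almost every $\psi_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}(2)]
Choose positive integers $u_j$ such that $4u_js+1/2=\eta_j \bmod 1$ with $|\eta_j|\le2^{-j}$. Choose increasing $n_j\in\Odd$ with $a_{n_j+1}\ge2^ju_j$. Define $c,c'\in H$ and $\varphi$ by
\[
c=\sum_ju_j\delta_{n_j},\qquad c'=\sum_j\delta_{n_j},\qquad\varphi=2\tau+\tfrac12\zeta_{c'}=\tfrac12\big(3\tau+\tau(\cdot+c')\big).
\]
By Proposition \ref{prop:digits}, $c'\notin\{0,1/2\}$. So $\varphi$ takes the values $\pm1,\pm2$, and it has four jumps, of distinct sizes $\pm1,\pm3$. In particular, it is primitive.

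Let $\chi_j(\theta)=\mathbf 1_{[0,1/2)}(q_{n_j}\theta)$, and write $\sim$ for equality up to a real-valued coboundary. By \eqref{eq:series},
\[
\zeta_c\sim2\sum_ju_j\partial\chi_j,\qquad\zeta_{c'}\sim2\sum_j\partial\chi_j,\qquad\zeta_{c+c'}\sim\zeta_c+\zeta_{c'},
\]
and these sums are almost everywhere finite. It follows that
\[
\varphi\sim2\tau+\sum_j\partial\chi_j,\qquad\varphi(\cdot+c)-\varphi=2\zeta_c+\tfrac12(\zeta_{c+c'}-\zeta_c-\zeta_{c'})\sim\sum_j4u_j\partial\chi_j.
\]
Consequently
\[
(s+\tfrac12)\varphi(\cdot+c)-s\varphi\sim\tau+\sum_j(4u_js+2u_j+\tfrac12)\,\partial\chi_j.
\]
Modulo $1$, the right side equals $\partial(\sum_j\eta_j\chi_j)$, and this series converges uniformly. So the left side equals $\partial h$ modulo $1$ for some measurable $h$. The map $(\theta,x)\mapsto(\theta+c,x+h(\theta))$ is then an isomorphism from $R_\alpha\rtimes_\varphi R_s$ to $R_\alpha\rtimes_\varphi R_{s+1/2}$.

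It remains to prove that $\varphi$ is ergodic. Let $q=q_{n_j}$. We have $\tau_q(\theta)=\tau(q\theta)$ outside the $|\delta_{n_j}|$-neighborhood of $\frac1{2q}\Z$. By \eqref{eq:shift}, $\tau_q(\cdot+c')=\tau_q$ outside a set of measure at most $2|c'|_{n_j}$. Hence $m\{\varphi_q=2\}\to1/2$ as $j\to\infty$.

Let $E\subset\T\times\Z$ be invariant. The map $\theta\mapsto(\mathbf 1_E(\theta,k))_{k\in\Z}\in\{0,1\}^\Z$ is equivariant on $\Omega_0$, with $\varphi'=\varphi$, when $(1,0)$ acts by the shift and $(0,1)$ acts trivially. Proposition \ref{prop:return}, which does not require rationality, shows that $\mathbf 1_E$ has period $2$ in $k$. The function $G(\theta)=\mathbf 1_E(\theta,0)-\mathbf 1_E(\theta,1)$ therefore satisfies
\[
G(\theta+\alpha)=(-1)^{\varphi(\theta)}G(\theta)=e(\zeta_{c'}(\theta)/4)\,G(\theta).
\]
Since $1/4\notin\Sigma_{c'}$, Proposition \ref{prop:range} gives $G=0$. So $\mathbf 1_E$ depends only on $\theta$, and it is constant by the ergodicity of $R_\alpha$.
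\end{proof}

\end{document}
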